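# Linear differential equations in the de Rham complex of a singular variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a smooth affine variety, and more generally on one with isolated singularities, the complex of Kähler forms has finite dimensional cohomology, which can be computed with either algebraic or holomorphic forms (Grothendieck, Bloom–Herrera). De Jong has shown that finiteness fails for general singularities. We prove that in general this complex is subject to no restriction. Up to a shift, every finitely generated dg module over the de Rham algebra of affine space is a direct summand of the de Rham complex of a normal affine complete intersection with rational singularities (Theorems 4.1, 4.2). This applies in particular to every system of linear differential equations with polynomial coefficients, and the splitting survives analytification and completion. Hence an algebraic form can have a holomorphic primitive but no algebraic one, or a formal primitive but no convergent one (Corollary 4.4). Moreover, exactness of closed forms on a fixed variety can be undecidable (Corollary 4.5).

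## 1. Introduction

This paper concerns the de Rham complex of a singular variety over a field $k$ of characteristic zero. For $X=\operatorname{Spec}A$ of finite type, put

$$\Omega_X=\Omega_A=\textstyle\bigwedge_A\Omega^1_{A/k},\qquad H^*_{dR}(X)=H^*(\Omega_X).\tag{1}$$

No completion is taken. Thus (1) is the naive, or Kähler–de Rham, cohomology ([AK]). It differs from the theory of [Ha], which completes along $X$ inside a smooth variety and always gives the Betti numbers. For $k=\mathbb C$, passing from algebraic to holomorphic forms gives a map

$$H^*_{dR}(X)\longrightarrow H^*_{dR}(X^{an}),\tag{2}$$

and passing from germs at a point $x$ to formal series gives a map

$$H^*(\Omega_{X^{an},x})\longrightarrow H^*(\widehat\Omega_{X,x}).\tag{3}$$

For smooth $X$, Grothendieck proved that (2) is an isomorphism of finite dimensional spaces ([Gr]). In that case there are also algorithms which compute the cohomology ([OT], [Wa]). For singular $X$ the Poincaré lemma can fail ([Re]). If the singularities are isolated, the cohomology is nevertheless finite dimensional and (2) is bijective ([BH]), and (3) is bijective by a theorem of Bloom (see [Br]).

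These works leave open the case of nonisolated singularities. De Jong ([dJ1]) gave an affine variety for which (1) is infinite dimensional. A similar phenomenon for Brieskorn modules had been found by Barlet and Saito ([BS, 3.5]). The cohomology of a complex of Fréchet spaces cannot have countably infinite dimension, so de Jong's example already shows that (2) is not always bijective. As far as we know, the following questions have not been answered.

- Is (2) injective? That is, does an algebraic form with a holomorphic primitive have an algebraic primitive?
- Is (3) injective?
- Can one decide whether a closed algebraic form is exact?
- Which complexes can occur in $\Omega_X$ along the singular locus?

We answer the last question, and deduce that the answer to the other three is negative.

Let $S$ be an affine space and $Q$ a finitely generated dg module over $\Omega_S$. We construct (Theorem 4.2) a normal complete intersection $X$ over $S$, with rational singularities and with singular locus isomorphic to $S$. It comes with maps of dg $\Omega_S$-modules

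$$Q[-p]\xrightarrow{\ \sigma\ }\Omega_X\xrightarrow{\ \rho\ }Q[-p],\qquad\rho\sigma=1,\tag{4}$$

which extend to holomorphic and formal forms. In the language of [Va], Murphy's law holds for the de Rham complex.

In particular, let $L$ be any matrix of differential operators with polynomial coefficients. For a suitable $X$ there are split inclusions

$$\ker L\subset H^p_{dR}(X),\qquad\operatorname{coker}L\subset H^{p+1}_{dR}(X).\tag{5}$$

On these summands, (2) compares polynomial with entire solutions, and (3) compares convergent with formal ones (Corollary 4.3). Equations with an irregular singular point then show that neither map is injective (Corollary 4.4). Another choice of $L$ gives a function $g$ and a form $\omega$ such that all the forms $g^a\omega$ are closed and

$$\{a\in\mathbb N:\ g^a\omega\text{ is exact}\}$$

is any prescribed recursively enumerable set (Corollary 4.5). The groups $\operatorname{coker}L$ also occur in algebraic $K$-theory (Corollary 4.6).

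The proof of (4) has three steps.

1. We split $Q$ off a quotient of a de Rham algebra by relations of arbitrary form degree.
2. We trade each relation of positive degree for relations of lower degree. At the end only functions remain, and $Q$ is a summand of the de Rham complex of a nilpotent thickening of $S$ (Theorem 4.1).
3. We transfer that complex to a normal variety by multiplying it by a closed torsion form.

The raw material for the last two steps is classical: a polynomial which does not lie in its Jacobian ideal produces de Rham classes (see [Re], and [dJ2] for Artinian rings).

We do not determine the complement of $Q[-p]$ in (4). The image of $\sigma$ consists of torsion forms, so one might hope to restore finiteness by using torsion-free forms ([Fe]) or reflexive forms ([Jö]). Theorem 4.7 shows that this fails, already for a hypersurface with terminal singularities. Its proof follows the method of [BS, 3.5].

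Section 2 collects elementary facts about dg modules, differential operators and analytification. Section 3 introduces the thickenings and the hypersurface used in the construction. Section 4 contains the three main theorems and derives their corollaries. The lemmas are proved in section 5, and they are assembled into proofs of the theorems in section 6.

## 2. Basic properties of dg modules

### 2.1. Forms

For a set $\Sigma$ of homogeneous elements of $\Omega_A$, let $\langle\Sigma\rangle$ be the ideal generated by $\Sigma$ and $d\Sigma$. We have

$$\Omega_{A\otimes B}=\Omega_A\otimes\Omega_B,\qquad\Omega_{A/I}=\Omega_A/\langle I\rangle.\tag{6}$$

**Lemma 2.1.1.** *A cochain map defined on $\Omega_A$ which vanishes on $\alpha\Omega_A$ for all $\alpha\in\Sigma$ vanishes on $\langle\Sigma\rangle$.*

*Proof.* Use $d\alpha\wedge\xi=d(\alpha\wedge\xi)\mp\alpha\wedge d\xi$. ∎

Let $\nu$ be the standard volume form of an affine space. Every form of degree one less than $\nu$ is the contraction $i_\delta\nu$ with a unique vector field $\delta$, and

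$$d(i_\delta\nu)=\operatorname{div}(\delta)\,\nu,\qquad dg\wedge i_\delta\nu=\delta(g)\,\nu.\tag{7}$$

### 2.2. Dg modules and retracts

Fix $R=k[s_1,\dots,s_m]$ and $S=\operatorname{Spec}R$. A *dg module on $S$* is a differential graded left $\Omega_S$-module which is finitely generated over $R$ and vanishes in negative degrees. Such modules describe complexes of coherent sheaves whose differentials are operators of order at most one ([HL]). For their relation with $\mathcal D$-modules see [Ka].

We write $Q[-p]=Q\otimes k[-p]$, so that shifting changes neither the action nor the differential. A *retraction* of a dg $\Omega_S$-module $M$ onto $Q$ is a pair of $\Omega_S$-linear cochain maps $\sigma:Q\to M$ and $\rho:M\to Q$ with $\rho\sigma=1$. We then call $Q$ a *retract* of $M$. Here $M$ need not be finitely generated.

### 2.3. Differential operators

Let $\mathcal D=R\langle\partial_1,\dots,\partial_m\rangle$ be the Weyl algebra. A $b\times a$ matrix $L$ over $\mathcal D$ defines a map $L_M:M^a\to M^b$ for each left $\mathcal D$-module $M$.

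Suppose $L=c_0+\sum c_i\partial_i$ has order at most one. Then the complex $L_R:R^a\to R^b$, placed in degrees $0$ and $1$, is a dg module on $S$. The action is given by $ds_i\cdot u=c_iu$ for $u\in R^a$. The usual reduction of order brings every $L$ to this form.

**Lemma 2.3.1.** *For every $L$ there is a $(b+t)\times(a+t)$ matrix $L'$ of order at most one with the following property. For all $M$, the projection $\ker L'_M\to\ker L_M$ and the map $\operatorname{coker}L_M\to\operatorname{coker}L'_M$, $g\mapsto(g,0)$, are isomorphisms.*

*Proof.* Suppose an entry of $L$ has a term $c(s)\partial^\gamma$ with $|\gamma|\ge2$. Write $L=L_0+uv$, where $L_0$ omits this term, $u$ is a column whose only nonzero entry is a term of order $|\gamma|-1$, and $v$ is a row whose only nonzero entry is some $\partial_i$. Put

$$L_1(x,y)=(L_0x+uy,\ y-vx).$$

Then $L_1(x,y)=(g,0)$ if and only if $y=vx$ and $Lx=g$. Also $(g,g')\equiv(g-ug',0)$ modulo the image of $L_1$. So $L_1$ has the required kernel and cokernel. Passing from $L$ to $L_1$ lowers the sum of $|\gamma|-1$ over the terms of order at least two, so the process ends. ∎

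We write $Q_L$ for the dg module defined by $L'$.

### 2.4. Holomorphic and formal forms

Let $X$ be an affine $S$-scheme of finite type with a section $S\subset X$, and let $\mathfrak n$ be the ideal of the section. A retraction $(\sigma,\rho)$ of $\Omega_X$ onto $Q[-p]$ is *supported on $S$* if, for some $N$,

$$\mathfrak n^N\sigma(Q)=0,\qquad\rho(\mathfrak n^N\Omega_X)=0.\tag{8}$$

Let $k=\mathbb C$. Let $\mathcal R$ be either the sheaf of holomorphic functions on $S$ or the ring of formal series at a point of $S$. Give $\mathcal R\otimes_RQ$ the differential

$$d(\varphi q)=\sum_i(\partial_i\varphi)\,ds_i\cdot q+\varphi\,dq.\tag{9}$$

For $Q=Q_L$ this differential is $L'_{\mathcal R}$.

**Lemma 2.4.1.** *A retraction supported on $S$ extends to a retraction of the complex of sheaves $\Omega_{X^{an}}$ onto $\mathcal O_{S^{an}}\otimes_RQ[-p]$, extended by zero outside $S$. For $x\in S$ it also extends to a retraction of $\widehat\Omega_{X,x}$ onto $\widehat{\mathcal O}_{S,x}\otimes_RQ[-p]$. These retractions are compatible with each other.*

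*Proof.* Put $M=\mathcal O(X)\sigma(Q)\subset\Omega_X$ and $M'=\Omega_X/\mathfrak n^N\Omega_X$. Both are finite modules over $\mathcal O(X)/\mathfrak n^N$, which is a finite nilpotent extension of $R$. Their analytifications are therefore $\mathcal O_{S^{an}}\otimes_RM$ and $\mathcal O_{S^{an}}\otimes_RM'$. Hence the maps

$$Q[-p]\to M\to\Omega_X\to M'\to Q[-p]$$

extend to $\mathcal O_{S^{an}}$-linear maps of sheaves, and the composite is the identity.

The extension of $\sigma$ commutes with $d$ by (9). Now consider $\rho$. Modulo $\mathfrak n^{N+1}$, a holomorphic form is locally a finite sum of terms $\varphi\omega$, with $\varphi$ holomorphic on $S$ and $\omega$ algebraic. On such terms $\rho d=d\rho$ by (9). On $\mathfrak n^{N+1}\Omega_{X^{an}}$ both $\rho d$ and $d\rho$ vanish. The same argument applies to completions. ∎

## 3. Thickenings and an auxiliary hypersurface

### 3.1. Thickenings

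Let $C$ be a finite dimensional commutative local $k$-algebra with residue field $k$. The residue map induces an augmentation $\Omega_{R\otimes C}\to\Omega_S$. A *differential thickening* of $S$ is a dg algebra

$$D=\Omega_{R\otimes C}/\langle\alpha_1,\dots,\alpha_r\rangle,\tag{10}$$

where the *relations* $\alpha_i$ are homogeneous forms in the kernel of the augmentation. As a dg module, $D=\Omega_S\oplus D^+$, where $D^+$ is the kernel of $D\to\Omega_S$.

If all the relations have degree zero, then (6) gives $D=\Omega_Z$, where $Z=\operatorname{Spec}\big((R\otimes C)/(\alpha_1,\dots,\alpha_r)\big)$. We call such a scheme $Z$ a *thickening* of $S$.

### 3.2. The hypersurface $Y$

For $n\ge4$ put

$$\mu=z_1\cdots z_n,\qquad F=z_1^3+\dots+z_n^3+\mu,$$

$$Y=\operatorname{Spec}k[z]/(F),\qquad Y'=\operatorname{Spec}k[z]/(F,z_1^5,\dots,z_n^5).$$

When working with $F$ we write $\partial_j=\partial/\partial z_j$ and $E=\sum z_j\partial_j$. Then

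$$E(F)=3F+(n-3)\mu,\qquad z_j\partial_jF=3z_j^3+\mu.\tag{11}$$

So the ideal $J=(F,\partial_1F,\dots,\partial_nF)$ contains $\mu$ and every $z_j^3$. In particular $Y$ is smooth outside the origin.

The hypersurface $Y$ is geometrically integral. Indeed, $F$ is a monic cubic in $z_1$ whose constant term $c=z_2^3+\dots+z_n^3$ is irreducible over $\bar k$. If $F$ were reducible, it would have a root $\kappa$ or $\kappa c$ with $\kappa\in\bar k^\times$. But $F(\kappa,z_2,\dots,z_n)$ and $F(\kappa c,z_2,\dots,z_n)/c$ are both nonzero at the origin.

## 4. Statement of the main theorems

**4.1. Theorem.** *Every dg module on $S$ is a retract of $\Omega_Z^+$ for some thickening $Z$ of $S$.*

Conversely, every retract of $\Omega_Z^+$ is a dg module on $S$, because $Z$ is finite over $S$.

**4.2. Theorem.** *Let $Q$ be a dg module on $S$ and let $c\ge2$. There are an integer $p$ and a closed subscheme $X\subset S\times\mathbb A^l$, containing $S=S\times\{0\}$, with the following properties.*

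*i) $X$ is a geometrically integral, normal complete intersection with rational singularities. Its singular locus is $S$, which has codimension at least $c$ in $X$.*

*ii) There is a retraction of $\Omega_X$ onto $Q[-p]$ which is supported on $S$.*

**4.3. Corollary.** *Let $L$ be a matrix over $\mathcal D$. There is a variety $X$ as in 4.2 i) such that $\ker L_R$ and $\operatorname{coker}L_R$ are direct summands of $H^p_{dR}(X)$ and $H^{p+1}_{dR}(X)$.*

*If $k\subset\mathbb C$, the same holds for the kernel and cokernel of $L$ on entire functions, on germs at a point $x\in S(\mathbb C)$, and on formal series at $x$. They are summands of the cohomology of global holomorphic forms, of $\Omega_{X^{an},x}$, and of $\widehat\Omega_{X,x}$, respectively. The splittings are compatible with (2) and (3).*

*Proof.* Apply 4.2 to $Q_L$, and use 2.3.1 and 2.4.1. ∎

**4.4. Corollary.** *There is a variety $X$ over $\mathbb Q$, as in 4.2 i), with closed algebraic forms $\omega_1,\omega_2$ and a rational point $x$ such that:*

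*i) $\omega_1$ has a holomorphic primitive on $X^{an}$, but no algebraic primitive on $X_{\mathbb C}$;*

*ii) $\omega_2$ has a formal primitive at $x$, but no holomorphic primitive on any neighborhood of $x$.*

*For this $X$, the map (2) is neither injective nor surjective, and (3) is not injective.*

*Proof.* Take $S=\mathbb A^1$, $x=0$ and $L=\operatorname{diag}(\partial-s,\ s^2\partial-1)$. Put $\omega_1=\sigma(1,0)$ and $\omega_2=\sigma(0,-s)$, where the vectors lie in $Q_L^1$.

The operator $\partial-s$ raises the degree of every nonzero polynomial. So $(\partial-s)u=1$ has no polynomial solution, although it has the entire solution $e^{s^2/2}\int_0^se^{-t^2/2}dt$. This proves i). The kernel of $\partial-s$ is zero on polynomials and contains $e^{s^2/2}$, so (2) is not surjective.

The equation $(s^2\partial-1)u=-s$ has the unique formal solution $\sum_{j\ge1}(j-1)!\,s^j$, which diverges. This proves ii). ∎

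**4.5. Corollary.** *Let $\Delta\subset\mathbb N$ be recursively enumerable. There are a variety $X$ over $\mathbb Q$ as in 4.2 i), a function $g$ and a form $\omega$ on $X$, such that every $g^a\omega$ is closed and*

$$g^a\omega\text{ is exact}\iff a\in\Delta.$$

*In particular, for some fixed $X$ no algorithm decides whether a closed form is exact.*

*Proof.* We encode a Diophantine equation by Euler operators, a device known from [DL] and [AP]. By the Davis–Putnam–Robinson–Matiyasevich theorem ([Ma]) there is $\Phi\in\mathbb Z[t_1,\dots,t_m]$ such that $a\in\Delta$ if and only if $\Phi$ has a zero in $\mathbb N^m$ with $t_1=a$. Put

$$L(u,v_2,\dots,v_m)=\Big(\Phi(s_1\partial_1,\dots,s_m\partial_m)u,\ \ u+\sum_{i\ge2}(s_i-1)v_i\Big).$$

The first component vanishes exactly when $u$ is a combination of monomials $s^t$ with $\Phi(t)=0$. The second can be made equal to $s_1^a$ exactly when $u(s_1,1,\dots,1)=s_1^a$. So $(0,s_1^a)$ lies in the image of $L_R$ if and only if $a\in\Delta$.

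Apply 4.2 to $Q_L$. Take $g=s_1$, and let $\omega$ be the image under $\sigma$ of $(0,1,0,\dots,0)\in Q_L^1$. The claim follows from 2.3.1 and the $R$-linearity of $\sigma$. ∎

**4.6. Corollary.** *Let $k=\mathbb Q$. For every $L$, the group $\operatorname{coker}L_R$ is a direct summand of $K_2$ of a thickening of $S$. It is also a direct summand of $K_0$ of a reduced affine scheme of finite type over $\mathbb Q$.*

*Proof.* Apply 4.1 to $Q_L$ and write $A=\mathcal O(Z)=R\oplus I$. Then $\operatorname{coker}L_R$ is a summand of $(\Omega_Z^+)^1/dI=HC_1(A,I)$. This group is isomorphic to $K_2(A,I)$, because $I$ is a nilpotent ideal in a $\mathbb Q$-algebra ([Go]). By homotopy invariance for regular rings, $K_2(A)=K_2(\mathbb Q)\oplus K_2(A,I)$.

Now let $B$ be any finitely generated augmented commutative $\mathbb Q$-algebra. Choose a surjection $P\to B$ from a polynomial ring, and put $B'=P\times_BP$. This algebra is reduced, augmented and finite over $P$. The Mayer–Vietoris sequence of a square of surjections ([Mi, 3.3 and 6.4]) gives

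$$K_i(B)/K_i(\mathbb Q)\cong K_{i-1}(B')/K_{i-1}(\mathbb Q)\qquad(i=1,2).$$

Applying this twice, we get $K_0(A'')\cong\mathbb Z\oplus K_2(A,I)$. ∎

For the last theorem, let $\Omega_H/\mathrm{tor}$ be the quotient of $\Omega_H$ by the forms which vanish on the smooth locus of $H$. For normal $H$, let $\Omega_H^{[\bullet]}$ be the complex of reflexive forms, that is, of regular forms on the smooth locus.

**4.7. Theorem.** *Let $n\ge2$ and $e\ge3$. Let $M_0\ne M_1$ be monomials of degree $e+1$ in $x_1,\dots,x_n$ with all exponents at most $e-2$. Let $H\subset\mathbb A^{n+1}$ be defined by*

$$f=x_1^e+\dots+x_n^e+M_0+tM_1.\tag{12}$$

*i) $H$ is geometrically integral, and its singular locus is the $t$-axis. It is normal if $n\ge3$, and it has terminal singularities if $n\ge e+2$.*

*ii) The complexes $\Omega_H$, $\Omega_H/\mathrm{tor}$ and, for $n\ge3$, $\Omega_H^{[\bullet]}$ have infinite dimensional cohomology in degree $n$. For $k=\mathbb C$, so do the stalks of the corresponding holomorphic complexes at each point of the $t$-axis.*

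Examples are

$$x^7+y^7+x^4y^4+tx^5y^3,\qquad x^4+y^4+z^4+x^2y^2z+txy^2z^2,$$

$$x_1^3+\dots+x_5^3+x_1x_2x_3x_4+tx_2x_3x_4x_5.$$

They define a reduced surface, a normal threefold and a terminal fivefold.

## 5. Auxiliary results

We write $[M]g$ for the coefficient of a monomial $M$ in a polynomial $g$.

**Lemma 5.1.** *There are finite dimensional local $k$-algebras $B$, with residue field $k$, which contain arbitrarily many linearly independent elements $h\in\mathfrak m_B$ such that $dh=0$ and $\mathfrak m_Bh=0$. Each such $h$ annihilates the kernel of the augmentation $\Omega_B\to k$.*

*Proof.* Take $n=4$ in 3.2 and put

$$B_1=k[z]/\big((\partial_1F,\dots,\partial_4F)+(z)^5\big).$$

Then $dF=0$ in $\Omega_{B_1}$, and $\mu=-3F$ in $B_1$ by (11). So $\mu$ is closed, and it is killed by the maximal ideal.

To see that $\mu\ne0$, use the functional $g\mapsto[\mu]g-\frac13\sum_j[z_j^3]g$, which vanishes on $(z)^5$. For a monomial $a$, the polynomial $a\,\partial_iF=3az_i^2+a\mu/z_i$ involves $\mu$ or one of the $z_j^3$ only when $a=z_i$. In that case it equals $3z_i^3+\mu$, on which the functional vanishes. So the functional descends to $B_1$, and it takes the value $1$ on $\mu$.

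Let $B$ be a tensor power of $B_1$, divided by all products of two elements from the maximal ideals of different factors. Then $\mathfrak m_B$ is a direct sum of copies of $\mathfrak m_{B_1}$, and the copies of $\mu$ are as required. Finally, for $b\in\mathfrak m_B$ we have $h\,db=d(hb)-b\,dh=0$. ∎

**Lemma 5.2.** *For every $n\ge4$ there are a form $\eta\in\Omega_Y^{n-1}$ and a cochain map $\lambda:\Omega_{Y'}\to k[1-n]$ such that*

$$d\eta=0,\qquad z_j^3\eta=0\quad(1\le j\le n),\qquad\lambda(\eta|_{Y'})=1.$$

*Proof.* Put $\mu'=z_2\cdots z_n$ and $\mu''=z_3\cdots z_n$. Consider the vector fields

$$\theta=\frac13z_2\partial_2-\frac1{3(n-3)}E,\qquad\delta=\frac3{n-3}\,\mu E-(\mu')^2\partial_1+(\mu'')^3\theta.$$

By (11), $\theta(F)\equiv z_2^3$ modulo $F$. Hence

$$\delta(F)\equiv3\mu^2-(\mu')^2(3z_1^2+\mu')+(\mu')^3=0\pmod F.\tag{13}$$

The field $\theta$ is diagonal, and $\mu'$ does not involve $z_1$. Therefore, for some $\kappa\in\mathbb Q$,

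$$\operatorname{div}\delta=\frac{6n}{n-3}\,\mu+\kappa(\mu'')^3\in J.\tag{14}$$

Put $\eta=\frac{n-3}{6n}\,i_\delta\nu$. By (7) we have $J\nu\subset\langle F\rangle$, so (14) shows that $\eta$ is closed on $Y$. Contracting the identity $dF\wedge i_\delta\nu=\delta(F)\nu$ with $\partial_i$ gives

$$(\partial_iF)\,i_\delta\nu=dF\wedge i_{\partial_i}i_\delta\nu+\delta(F)\,i_{\partial_i}\nu.$$

The right side lies in $\langle F\rangle$ by (13). Thus $J\eta=0$ on $Y$, and in particular $z_j^3\eta=0$.

Define $\lambda$ on polynomial forms of degree $n-1$ by

$$\lambda(i_\xi\nu)=\ell(\operatorname{div}\xi),\qquad\ell(g)=[\mu]g-\frac2{n+3}\sum_j[z_j^3]g,$$

and let it be zero in the other degrees. It kills exact forms by (7), so it is a cochain map. By 2.1.1, it descends to $\Omega_{Y'}$ provided that

$$\ell\big(\partial_i(az_j^5)\big)=0,\qquad\ell\big(\partial_i(aF)\big)=0$$

for all $i,j$ and all monomials $a$.

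The first equality holds because $\partial_i(az_j^5)$ is divisible by $z_j^4$. The left side of the second can be nonzero only if $aF$ contains $z_i\mu$ or some $z_iz_j^3$, and this forces $a=z_i$. In that case

$$\ell\big(\partial_i(z_iF)\big)=\ell\Big(2\mu+3z_i^3+\sum_jz_j^3\Big)=2-\frac2{n+3}(n+3)=0.$$

Finally, $\ell((\mu'')^3)=0$ because $n\ge4$. So $\lambda(\eta)=1$ by (14). ∎

**Lemma 5.3.** *Every dg module $Q$ on $S$ is a retract of $D^+$ for some differential thickening $D$.*

*Proof.* Choose homogeneous generators $e_1,\dots,e_r$ of $Q$, of degrees $q_1,\dots,q_r$, and an integer $w>\max q_a$. Take variables $y_{a,i}$ for $1\le a\le r$ and $1\le i\le w$, and put $C=k[y]/(y)^{w+1}$. Give each $y_{a,i}$ and each $dy_{a,i}$ weight one. Put

$$v_a=y_{a,1}\cdots y_{a,w-q_a}\;dy_{a,w-q_a+1}\wedge\dots\wedge dy_{a,w}\in\Omega_C^{q_a}.$$

The relations of $\Omega_C$ have weight greater than $w$. So the forms $v_a$ and $dv_a$, which have weight $w$, are linearly independent. Let $W$ be the subcomplex which they span.

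Choose functionals $\phi_a$ on $\Omega_C$, supported in weight $w$ and degree $q_a+1$, with $\phi_a(dv_b)=\delta_{ab}$ and $\phi_a(v_b)=0$. Then

$$\pi(\xi)=\sum_a\big(\phi_a(d\xi)\,v_a+\phi_a(\xi)\,dv_a\big)$$

is a cochain projection of $\Omega_C$ onto $W$. It vanishes in all weights other than $w$.

Sending $v_a$ to $e_a$ and $dv_a$ to $de_a$ defines a surjection of dg modules $\Omega_S\otimes W\to Q$. Its kernel $N$ is finitely generated over $R$, so $D=\Omega_{R\otimes C}/\langle N\rangle$ is a differential thickening. The part of weight $w$ of $\langle N\rangle$ is $N$. Hence the inclusion of $\Omega_S\otimes W$ and the map $1\otimes\pi$ induce a retraction of $D^+$ onto $(\Omega_S\otimes W)/N=Q$. ∎

**Lemma 5.4.** *Let $D$ be a differential thickening with relations $\alpha,\alpha_2,\dots,\alpha_r$, where $\alpha$ has degree $q\ge1$. Then $D$ is a retract of $(D')^+$ for a differential thickening $D'$ whose relations are $\alpha_2,\dots,\alpha_r$ and finitely many forms of degree less than $q$.*

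*Proof.* Let $A=R\otimes C$, with $C$ as in (10). Write

$$\alpha=\sum_{j=1}^tdf_j\wedge\beta_j\qquad(f_j\in A,\ \beta_j\in\Omega_A^{q-1}),$$

and put $\beta_0=\sum_jf_j\beta_j$. Take $B$ as in 5.1, with linearly independent elements $h,h_0,\dots,h_t$. Put

$$T=k[y_1,\dots,y_q]/(y_1^2,\dots,y_q^2),\qquad v=y_1\,dy_2\wedge\dots\wedge dy_q\in\Omega_T^{q-1}.$$

Let $D'$ be the quotient of $\Omega_A\otimes\Omega_B\otimes\Omega_T$ by the relations $\alpha_2,\dots,\alpha_r$ and

$$\gamma_0=h_0-\sum_{j=1}^tf_jh_j,\qquad\gamma_j=h_jv-\beta_jh\quad(1\le j\le t).\tag{15}$$

The new relations have degrees $0$ and $q-1$, and they lie in the kernel of the augmentation.

*The inclusion.* The elements $h_j$ are closed, so $d\gamma_0=-\sum h_j\,df_j$. In $D'$ we therefore have

$$\alpha h=\sum_jdf_j\wedge\beta_jh=\sum_jh_j\,df_j\wedge v=-d\gamma_0\wedge v=0.$$

Since $h$ is closed, $\omega\mapsto\omega h$ is a cochain map $\Omega_A\to(D')^+$. By 2.1.1 it induces a map $\sigma:D\to(D')^+$.

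*The projection.* Grade $\Omega_T$ by $\mathbb N^q$, giving $y_i$ and $dy_i$ the $i$-th basis vector as multiweight. Let $\phi:\Omega_T\to k$ be the coefficient of $dv=dy_1\wedge\dots\wedge dy_q$, and let $\epsilon:\Omega_T\to k$ be the augmentation. For $0\le j\le t$ put

$$\epsilon_j(\xi)=\phi(d\xi)\,\beta_j+\phi(\xi)\,d\beta_j.$$

This is a cochain map $\Omega_T\to D$. It sends $v$ to $\beta_j$ and vanishes outside multiweight $(1,\dots,1)$.

Choose functionals $h^*,h_0^*,\dots,h_t^*$ on $B$ dual to $h,h_0,\dots,h_t$. Extended by zero in positive degrees, they are cochain maps $\Omega_B\to k$. Define an $\Omega_A$-linear cochain map $\rho:\Omega_A\otimes\Omega_B\otimes\Omega_T\to D$ by

$$\rho(\omega\otimes b\otimes\xi)=\omega\wedge\Big(h^*(b)\,\epsilon(\xi)+\sum_{j=0}^th_j^*(b)\,\epsilon_j(\xi)\Big).$$

We claim that $\rho$ descends to $D'$. By 2.1.1 it is enough to show that $\rho$ kills all multiples of the relations. For $\alpha_2,\dots,\alpha_r$ this follows from $\Omega_A$-linearity. The relations (15) are annihilated by the augmentation ideal of $\Omega_B$, by 5.1. So it remains to consider their products with a form $\xi\in\Omega_T$. We have

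$$\rho(\gamma_0\xi)=\phi(d\xi)\Big(\beta_0-\sum_jf_j\beta_j\Big)+\phi(\xi)\Big(d\beta_0-\sum_jf_j\,d\beta_j\Big)=\phi(\xi)\,\alpha,$$

which is zero in $D$. For $j\ge1$ we have

$$\rho(\gamma_j\wedge\xi)=\epsilon_j(v\wedge\xi)-\epsilon(\xi)\,\beta_j.$$

For $\xi=1$ the two terms cancel. For $\xi$ of nonzero multiweight both terms vanish. This proves the claim.

Finally $\rho(\omega h)=\omega$, so $\rho\sigma=1$. ∎

**Lemma 5.5.** *Let $P=\operatorname{Spec}k[s,x]$, where $x$ is a finite set of variables. Let $f_1,\dots,f_r\in k[s,x]$ generate an ideal with radical $(x)$, and let $n\ge5r+4$. There are constants $c_{ij}\in k$ such that the subscheme $X\subset P\times\mathbb A^n$ defined by*

$$F(z)=0,\qquad f_i(s,x)=w_i(z):=\sum_{j=1}^nc_{ij}z_j^5\quad(1\le i\le r)\tag{16}$$

*is a geometrically integral, normal complete intersection with rational singularities. Its singular locus is $S=\{x=z=0\}$, which has codimension at least $n-1-r$.*

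*Proof.* We use Bertini's theorem in the following form ([Jou, §6]). Consider a morphism from a smooth, geometrically integral variety to a projective space, in characteristic zero. The inverse image of a general hyperplane is smooth. It is geometrically integral if the image of the morphism has dimension at least two.

The variety $U_0=P\times(Y\setminus0)$ is smooth and geometrically integral by 3.2. Suppose that the equations $f_1=w_1,\dots,f_{i-1}=w_{i-1}$ cut out a smooth, geometrically integral subvariety $U_{i-1}\subset U_0$ of codimension $i-1$. The functions $f_i,z_1^5,\dots,z_n^5$ have no common zero on $U_{i-1}$. The fibers of the morphism which they define have dimension at most $\dim P+1$. So its image has dimension at least $n-1-i\ge2$, and for general $c_{i1},\dots,c_{in}$ the next section $U_i$ is again smooth and geometrically integral.

By the same theorem, we can make these choices so that

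$$V=\{z_1^3+\dots+z_n^3=w_1=\dots=w_r=0\}\subset\mathbb P^{n-1}$$

is also smooth, of codimension $r+1$.

At a point of $X$ with $z=0$ all the $f_i$ vanish, so $x=0$. Thus $X=U_r\cup S$ as a set. Every component of $X$ has dimension at least $\dim P+n-1-r$, which exceeds $\dim S$. So $X$ is geometrically irreducible of that dimension, and it is a complete intersection. It is smooth outside $S$, and it is singular along $S$ because $dF$ vanishes there. The codimension of $S$ is at least $n-1-r\ge2$, so $X$ is geometrically normal by Serre's criterion.

To prove that the singularities are rational we may assume $k=\bar k$. Fix a closed point of $S$. The coordinates of $P$ centered at this point cut out on $X$ the scheme

$$X_0=\{F=w_1=\dots=w_r=0\}\subset\mathbb A^n.$$

The initial forms of these equations are a regular sequence, which defines the cone over $V$. So this cone is the tangent cone of $X_0$ at the origin. In particular $X_0$ has dimension $n-1-r$ there, and the coordinates of $P$ are a regular sequence in the local ring of $X$.

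Since $V$ is smooth, blowing up the origin resolves $X_0$ near that point, with exceptional divisor $V$. By adjunction the discrepancy is $(n-1)-(3+5r)\ge0$. So $X_0$ has an isolated Gorenstein canonical singularity at the origin, and this singularity is rational.

Elkik's theorem ([El]) states that a local ring, essentially of finite type in characteristic zero, has rational singularities if its quotient by a nonzerodivisor in the maximal ideal does. Applying it once for each coordinate of $P$ completes the proof. ∎

**Lemma 5.6.** *Let $f$ be as in (12), and let $\mathcal O$ be $k[x,t]$ or $\mathbb C\{x,t-t_0\}$. Let $\delta$ be a vector field with coefficients in $\mathcal O$ such that $\delta(f)=uf$ with $u\in\mathcal O$. Then $u$ and $\operatorname{div}\delta$ vanish on the $t$-axis.*

*Proof.* Write $\delta=\sum a_i\,\partial/\partial x_i+b\,\partial/\partial t$. A superscript $(j)$ denotes the part of degree $j$ in $x$. We compare the two sides of $\delta(f)=uf$ degree by degree.

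In degree $e-1$ we get $\sum a_i^{(0)}x_i^{e-1}=0$, so $a_i^{(0)}=0$.

In degree $e$ we get $e\sum a_i^{(1)}x_i^{e-1}=u^{(0)}\sum x_i^e$. The monomials $x_jx_i^{e-1}$ are pairwise distinct because $e\ge3$. Hence $a_i^{(1)}=u^{(0)}x_i/e$.

In degree $e+1$, modulo $(x_1^{e-1},\dots,x_n^{e-1})$, we now get

$$\tfrac1e\,u^{(0)}(M_0+tM_1)+b^{(0)}M_1\equiv0.$$

The monomials $M_0$ and $M_1$ are independent modulo this ideal. So $u^{(0)}=b^{(0)}=0$, and then $a_i^{(1)}=0$. On the axis,

$$\operatorname{div}\delta=\sum_i\frac{\partial a_i^{(1)}}{\partial x_i}+\frac{\partial b^{(0)}}{\partial t}=0.\qquad∎$$

## 6. Proofs of the main theorems

**6.1. Proof of Theorem 4.1.** By 5.3, $Q$ is a retract of $D^+$ for a differential thickening $D$. Let $q$ be the largest degree of a relation of $D$. If $q\ge1$, Lemma 5.4 gives a differential thickening $D'$ such that $Q$ is a retract of $(D')^+$. It has one relation fewer in degree $q$, and none in higher degree. After finitely many such steps all relations have degree zero. By 3.1, the resulting algebra is $\Omega_Z$ for a thickening $Z$. ∎

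**6.2. Proof of Theorem 4.2.** By 4.1, $Q$ is a retract of $\Omega_Z$ for a thickening $Z$. Choose generators $x$ of the maximal ideal of the algebra $C$ in 3.1, and write

$$\mathcal O(Z)=k[s,x]/(f_1,\dots,f_r).$$

The radical of $(f_1,\dots,f_r)$ is $(x)$. Take $n\ge\max(5r+4,\ c+r+1)$, and let $X$ be given by (16). Then i) holds by 5.5.

For ii), put $p=n-1$ and take $\eta$ and $\lambda$ from 5.2. Since $\eta$ is closed, the map

$$\Omega_P[-p]\to\Omega_X,\qquad\omega\mapsto\omega\wedge\eta$$

is an $\Omega_P$-linear cochain map. On $X$ we have $f_i\eta=w_i\eta=0$, because $z_j^3\eta=0$. By 2.1.1 and (6), the map therefore factors through a map $\sigma_1:\Omega_Z[-p]\to\Omega_X$.

All the $f_i$ and all the $w_i$ vanish on $Z\times Y'$, and so does $F$. Hence $Z\times Y'$ is a closed subscheme of $X$. Let $\rho_1$ be the composite

$$\Omega_X\longrightarrow\Omega_Z\otimes\Omega_{Y'}\xrightarrow{\ 1\otimes\lambda\ }\Omega_Z[-p].$$

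This is an $\Omega_P$-linear cochain map, and $\rho_1\sigma_1=1$ because $\lambda(\eta|_{Y'})=1$.

The ideal of $S$ in $X$ is $\mathfrak n=(x,z)$. The variables $x$ are nilpotent on $Z$, and each $z_j^5$ annihilates both $\eta$ and $\Omega_{Y'}$. So $(\sigma_1,\rho_1)$ satisfies (8). Composing it with the retraction of $\Omega_Z$ onto $Q$ gives ii). ∎

**6.3. Proof of Theorem 4.7.** *Part i).* The polynomial $f$ is linear in $t$ with coprime coefficients, so it is irreducible over $\bar k$.

At a singular point of $H$ we have $M_1=\partial f/\partial t=0$ and

$$M_0+tM_1=\sum_ix_i\frac{\partial f}{\partial x_i}-ef=0.$$

So $M_0$ and $M_1$ both vanish there, and $0=x_i\,\partial f/\partial x_i=ex_i^e$. Conversely, every point of the $t$-axis is singular. For $n\ge3$, normality follows from Serre's criterion.

Blowing up the axis gives a resolution whose exceptional divisor is the product of a line and a smooth Fermat hypersurface. Its discrepancy is $n-1-e$, which is positive when $n\ge e+2$.

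*Part ii).* Let $\mathcal O$ be as in 5.6, and put $\Lambda=\mathcal O/(x)$. Thus $\Lambda$ is $k[t]$ or $\mathbb C\{t-t_0\}$. All forms below have coefficients in $\mathcal O$, so the argument covers the algebraic complexes and the holomorphic stalks at once.

We first embed $\Lambda$ in $H^n(\Omega_H)$. For $g\in\Lambda$, regarded as a function of $t$, choose an $n$-form $\omega_g$ on the ambient space with $d\omega_g=gf\nu$. It is unique up to an exact form, and it is closed on $H$. So $g\mapsto[\omega_g]$ is a linear map $\Lambda\to H^n(\Omega_H)$.

Suppose that $\omega_g$ is exact on $H$. We have $df\wedge\beta=d(f\beta)-f\,d\beta$ for every form $\beta$. Hence $\omega_g$ is the sum of an exact form and a form $f\,i_\delta\nu$. Differentiating gives

$$gf=\delta(f)+f\operatorname{div}\delta.$$

So $\delta(f)=uf$ with $u=g-\operatorname{div}\delta$. By 5.6, $g=u+\operatorname{div}\delta$ vanishes on the axis, and so $g=0$.

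Next consider $\Omega_H/\mathrm{tor}$. By (7), the form $i_\delta\nu$ vanishes on the smooth locus of $H$ exactly when $\delta(f)\in(f)$. By 5.6, the rule

$$i_\delta\nu\longmapsto(\operatorname{div}\delta)|_{x=0}$$

is therefore well defined on $\Omega_H^n/\mathrm{tor}$. It kills exact forms, and its image is all of $\Lambda$. Since $\Omega_H^{n+1}/\mathrm{tor}=0$, it gives a surjection $H^n(\Omega_H/\mathrm{tor})\to\Lambda$.

Finally, let $n\ge3$. Let $\tau$ be the volume form on the smooth locus defined by $df\wedge\tau=\nu$. Since $H$ is normal, functions and vector fields on the smooth locus extend to $H$. So the reflexive $n$-forms are the forms $g\tau$ with $g\in\mathcal O/(f)$. The reflexive $(n-1)$-forms are the forms $i_\delta\tau$, where $\delta(f)=uf$ for some $u\in\mathcal O$. Taking the Lie derivative of $df\wedge\tau=\nu$ along $\delta$ gives

$$d(i_\delta\tau)=(\operatorname{div}\delta-u)\,\tau.$$

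By 5.6, the map $g\tau\mapsto g|_{x=0}$ induces a surjection $H^n(\Omega_H^{[\bullet]})\to\Lambda$. ∎

## References

[AP] S. Abramov, M. Petkovšek, *On polynomial solutions of linear partial differential and (q-)difference equations*, Lecture Notes in Comput. Sci. **7442** (2012), 1–11.

[AK] D. Arapura, S.-J. Kang, *Kähler–de Rham cohomology and Chern classes*, Comm. Algebra **39** (2011), 1153–1167.

[BS] D. Barlet, M. Saito, *Brieskorn modules and Gauss–Manin systems for non-isolated hypersurface singularities*, J. London Math. Soc. **76** (2007), 211–224; arXiv:math/0411406.

[BH] T. Bloom, M. Herrera, *De Rham cohomology of an analytic space*, Invent. Math. **7** (1969), 275–296.

[Br] E. Brieskorn, *Die Monodromie der isolierten Singularitäten von Hyperflächen*, Manuscripta Math. **2** (1970), 103–161.

[dJ1] A. J. de Jong, *Infinite dimensional de Rham cohomology*, Stacks Project Blog, April 2025, www.math.columbia.edu/~dejong/wordpress?p=4946.

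[dJ2] A. J. de Jong, *de Rham cohomology of an Artinian ring*, Stacks Project Blog, www.math.columbia.edu/~dejong/wordpress?p=4986.

[DL] J. Denef, L. Lipshitz, *Power series solutions of algebraic differential equations*, Math. Ann. **267** (1984), 213–238.

[El] R. Elkik, *Singularités rationnelles et déformations*, Invent. Math. **47** (1978), 139–147.

[Fe] A. Ferrari, *Cohomology and holomorphic differential forms on complex analytic spaces*, Ann. Scuola Norm. Sup. Pisa **24** (1970), 65–77.

[Go] T. Goodwillie, *Relative algebraic K-theory and cyclic homology*, Ann. of Math. **124** (1986), 347–402.

[Gr] A. Grothendieck, *On the de Rham cohomology of algebraic varieties*, Publ. Math. IHÉS **29** (1966), 95–103.

[Ha] R. Hartshorne, *On the de Rham cohomology of algebraic varieties*, Publ. Math. IHÉS **45** (1975), 5–99.

[HL] M. Herrera, D. Lieberman, *Duality and the de Rham cohomology of infinitesimal neighborhoods*, Invent. Math. **13** (1971), 97–124.

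[Jö] C. Jörder, *On the Poincaré lemma for reflexive differential forms*, arXiv:1401.7495.

[Jou] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Progr. Math. **42**, Birkhäuser, 1983.

[Ka] M. Kapranov, *On DG-modules over the de Rham complex and the vanishing cycles functor*, Lecture Notes in Math. **1479** (1991), 57–86.

[Ma] Yu. Matiyasevich, *Hilbert's tenth problem*, MIT Press, 1993.

[Mi] J. Milnor, *Introduction to algebraic K-theory*, Ann. of Math. Studies **72**, Princeton, 1971.

[OT] T. Oaku, N. Takayama, *An algorithm for de Rham cohomology groups of the complement of an affine variety via D-module computation*, J. Pure Appl. Algebra **139** (1999), 201–233.

[Re] H.-J. Reiffen, *Das Lemma von Poincaré für holomorphe Differentialformen auf komplexen Räumen*, Math. Z. **101** (1967), 269–284.

[Va] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. **164** (2006), 569–590.

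[Wa] U. Walther, *Algorithmic determination of the rational cohomology of complex varieties via differential forms*, Contemp. Math. **286** (2001), 185–206.
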